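\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fpgl}{\mathfrak{pgl}}
\newcommand{\fpsl}{\mathfrak{psl}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wid}{width}

\begin{document}

\title{Homological Obstructions to Finite\\ Axiomatizations of Simple Lie Algebras}
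\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equations satisfied by the cross product on $K^3$ follow from finitely many of them if the field $K$ is finite or has characteristic different from two.
Drensky conjectured that this fails for every other field.

In this paper, we prove the conjecture and show that the cross product is one of many examples.
Over an infinite field of characteristic two, there is no finite set of axioms for the Lie algebras $\fgl_n$, $\fsl_n$, $\fpsl_n$ with $n\ge3$, or for those of types $D$, $E$, $F$, $G$.
The same holds for the simple Lie algebra $\fpsl_p$ in characteristic $p\ge5$, and for every nonzero semisimple Lie algebra of characteristic zero regarded as a Lie ring.
We bound the number of variables in the axioms from below by the homology of the theory, and we detect homology classes in the Tate cohomology of an automorphism of order $p$.
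\end{abstract}

\section{Introduction}

The cross product of vectors satisfies the axioms of Lie algebras, and also equations that do not follow from them, such as
\[
(((y\times x)\times z)\times x)\times(y\times x)=0.
\]
Let $K$ be a field.
If $K$ is infinite and its characteristic is not $2$, then one additional axiom suffices to derive every equation of $(K^3,\times)$ \cite{razmyslov,filippov,vasilovskii}.
If $K$ is finite, then finitely many suffice \cite{bo}.
For the remaining case, an infinite field of characteristic $2$, Drensky conjectured that no finite set of axioms exists \cite[Section 2]{drensky20}.
The question is Problem 8.5 in his survey of February 2026 \cite{drensky26}.

Ikebuchi \cite{ikebuchi25}, following \cite{mm16,ikebuchi22}, obtained lower bounds on the size of axiomatizations from homology.
The idea is that a homology group depends only on the theory, while every set of axioms must be large enough to account for it.

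In this paper, we prove Drensky's conjecture by constructing counter-models.
We state the resulting lower bound in a similar homological form, with two differences.
First, finitely many equations of Lie algebras can always be merged into one, so we bound the number of variables instead of the number of equations.
Second, the classes we need are torsion, so we evaluate them in Tate cohomology groups instead of $\bbQ$.
The method also applies to most Lie algebras of simple algebraic groups in characteristic $2$, to $p\times p$ matrices in characteristic $p$, and to all semisimple Lie algebras of characteristic $0$ if scalars are removed from the signature.
In particular, for every prime $p\ne3$, we obtain a finite-dimensional \emph{simple} Lie algebra of characteristic $p$ that is not finitely axiomatizable.

\subsubsection*{Historical background}
In algebra, a valid equation is called an \emph{identity} and a set of axioms is called a \emph{basis}.
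A finite-dimensional Lie algebra has a finite basis if the field is finite, by Bahturin and Ol'shanskii \cite{bo}, or has characteristic $0$, by Il'tyakov \cite{iltyakov}.

The first finite-dimensional Lie algebra without a finite basis was found by Vaughan-Lee \cite{vl} in 1970.
It is $\fgl_2(K)$ for an infinite field $K$ of characteristic $2$.
An explicit infinite basis for it is due to Drensky and, independently, Lopatin (see \cite{drensky20,lopatin}).
Drensky \cite{drensky74} gave examples in every positive characteristic.
All these algebras are solvable, and we know of no earlier simple example.

Krasilnikov \cite{krasilnikov} showed that a finite-dimensional Lie algebra of characteristic $0$ can lose its finite basis when it is regarded as a Lie ring.
To our recollection his example consists of $2\times2$ matrices, so we claim no novelty for our result on Lie rings in rank one.

Three ingredients of our proof come from elsewhere.
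Counter-models in which many commuting nilpotent operators reach a central element only when all of them are used go back to \cite{vl}, and our counter-model for the cross product is of that kind.
The bracket on coinvariants in Section \ref{sec:orbit} is used in the theory of vertex algebras \cite{li}.
The polynomial (\ref{eqn:kappa0}) is the Lie form of Gerstenhaber's obstruction cocycle of a derivation \cite{gerstenhaber}.

\subsubsection*{Outline}
The next section fixes terminology.
Section \ref{sec:main} states the main theorem (Theorem \ref{thm:main}) without reference to homology and illustrates it on the cross product.
Section \ref{sec:homology} gives the homological lower bound.
In Section \ref{sec:orbit}, we construct central extensions that satisfy all identities in few variables.
In Section \ref{sec:graded}, we turn identities between weight vectors into ordinary identities.
Section \ref{sec:proof} combines these tools to prove the main theorem.

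\section{Identities of Lie algebras}\label{sec:prelim}

Let $k$ be a field or $\bbZ$.
A Lie algebra over $\bbZ$ is called a \emph{Lie ring}.
We require $[a,a]=0$ in every characteristic.
We write $(\ad a)b=[a,b]$ and $[a_1,\dots,a_n]=[[a_1,\dots,a_{n-1}],a_n]$.

Let $F(X)$ be the free Lie algebra over $k$ on a finite set $X$.
Its elements are \emph{Lie polynomials}.
A Lie polynomial is an \emph{identity} of a Lie algebra $\fg$ if every homomorphism $F(X)\to\fg$ sends it to zero.
The identities in $F(X)$ form an ideal $I(X)$.
An \emph{instance} of $g\in F(X')$ is its image under a homomorphism $F(X')\to F(X)$.
A set $E$ of identities is a \emph{basis} if, for every $X$, the ideal $I(X)$ is generated by instances of members of $E$.

We use two standard facts \cite{bahturin}.
\begin{itemize}
\item If $\fg$ is an algebra over an infinite field $K$, then the multihomogeneous components of an identity are identities, and each identity holds in $\fg\otimes O$ for every commutative $K$-algebra $O$.
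\item A Lie polynomial that is homogeneous of degree one in $y$ is a linear combination of terms $(\ad a_1)\cdots(\ad a_n)y$, where the $a_i$ are the other variables.
\end{itemize}

Next, we recall Chevalley bases \cite{steinberg}.
The Lie algebra of a split reductive group over $K$ with root system $\Phi$ is $\ft\oplus\bigoplus_{\alpha\in\Phi}Ke_\alpha$, where $\ft$ is abelian and
\[
[h,e_\alpha]=\alpha(h)e_\alpha\quad(h\in\ft),\qquad [e_\alpha,e_{-\alpha}]=h_\alpha\in\ft.
\]
If $\alpha+\beta\in\Phi$, then $[e_\alpha,e_\beta]=n_{\alpha,\beta}e_{\alpha+\beta}$.
Here $n_{-\alpha,-\beta}=-n_{\alpha,\beta}$, and $n_{\alpha,\beta}=\pm1$ when $\alpha-\beta\notin\Phi$.
All other brackets of root vectors vanish.

\begin{definition}
Let $\ft_0\subseteq\ft_1\subseteq\ft$ be subspaces such that all roots vanish on $\ft_0$ and all $h_\alpha$ lie in $\ft_1$.
Put $\fh=\ft_1/\ft_0$.
We call
\[
\fg=\fh\oplus\bigoplus_{\alpha\in\Phi}Ke_\alpha
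\]
a \emph{Chevalley algebra of type} $\Phi$.
It is \emph{nondegenerate} if every root is nonzero on $\fh$ and every $h_\alpha$ is nonzero in $\fh$.
\end{definition}

For example, $\fgl_n$, $\fsl_n$ and their quotients $\fpgl_n$, $\fpsl_n$ by scalar matrices are Chevalley algebras of type $A_{n-1}$.
If $\Phi$ is irreducible and not of type $A_1$, $B_n$ or $C_n$, then nondegeneracy is automatic, because for each root $\alpha$ there is a root $\beta$ with $\alpha(h_\beta)=\beta(h_\alpha)=-1$.

\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $K$ be an infinite field of characteristic $p$.
None of the following has a basis of identities in a bounded number of variables.
In particular, none has a finite basis.
\begin{enumerate}
\item[(a)] For $p=2$, the Lie algebra $(K^3,\times)$.
\item[(b)] For $p=2$, any nondegenerate Chevalley algebra of irreducible type.
This includes $\fgl_n$, $\fsl_n$, $\fpgl_n$, $\fpsl_n$ for all $n\ge3$, and all Chevalley algebras of types $D_n$ ($n\ge4$), $E_6$, $E_7$, $E_8$, $F_4$, $G_2$.
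\item[(c)] For $p\ge3$, the Lie algebras $\fgl_p$ and $\fpgl_p$, and for $p\ge5$, the Lie algebras $\fsl_p$ and $\fpsl_p$.
\item[(d)] For $p=0$, any nonzero finite-dimensional semisimple Lie algebra over $K$, regarded as a Lie ring.
\end{enumerate}
\end{theorem}

Thus $k=K$ in (a)--(c) and $k=\bbZ$ in (d).
Part (a) is Drensky's conjecture.
The case $\fgl_2$ of (b) recovers Vaughan-Lee's theorem.
Since $(K^3,\times)$ and $\fpsl_p$ ($p\ge5$) are simple, we have the following.

\begin{corollary}
Over every infinite field of positive characteristic other than $3$, some finite-dimensional simple Lie algebra has no finite basis of identities.
\end{corollary}

The dimension $3$ in (a) is the least possible.
Smaller Lie algebras are metabelian, and every metabelian Lie algebra has a finite basis \cite{bahturin}.

Let us look at the cross product more closely.
For $N\ge1$, put
\begin{equation}\label{eqn:gN}
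g_N=\bigl[[y,x,z_1,x,z_2,x,\dots,z_N,x],\,[y,x]\bigr].
\end{equation}
The vector $c=y\times x$ is orthogonal to $x$, so
\[
(c\times z)\times x=(c\cdot x)z-(z\cdot x)c=-(z\cdot x)c.
\]
Hence the first entry of the outer bracket in (\ref{eqn:gN}) is a multiple of the second, and $g_N$ is an identity.

In characteristic $2$, consider the algebra with basis $x$, $z_1,\dots,z_N$, $s$, and $m_S$ for $S\subseteq\{1,\dots,N\}$, whose nonzero brackets are, up to order,
\begin{gather*}
[x,m_S]=m_S,\qquad [z_i,m_S]=m_{S\cup\{i\}}\quad(i\notin S),\\
[m_S,m_{\{1,\dots,N\}\setminus S}]=s.
\end{gather*}
At $y=m_\emptyset$, the polynomial $g_N$ takes the value $s\ne0$.
On the other hand, we will see that this is a Lie algebra satisfying every identity of $(K^3,\times)$ in fewer than $N$ variables.

\section{Homology and the number of variables}\label{sec:homology}

Fix a Lie algebra $\fg$ over $k$, with ideals of identities $I(X)$.

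\begin{definition}
The \emph{homology} of the theory of $\fg$ at $X$ is the $k$-module
\[
H(X)=I(X)/[I(X),F(X)].
\]
\end{definition}

For the algebras of Theorem \ref{thm:main}, we have $I(X)\subseteq[F(X),F(X)]$.
By Hopf's formula, $H(X)$ is then the second homology of the free model $F(X)/I(X)$ of the theory.
A homomorphism $F(X')\to F(X)$ maps $I(X')$ into $I(X)$, so it induces a map $H(X')\to H(X)$.

\begin{definition}
The \emph{width} of $\fg$, written $\wid(\fg)$, is the least $d$ such that every $H(X)$ is spanned by the images of the induced maps $H(X')\to H(X)$ with $\#X'\le d$.
It is $\infty$ if there is no such $d$.
\end{definition}

The next inequality resembles the bound on the number of equations in \cite{ikebuchi25}.

\begin{proposition}\label{prop:bound}
If $\fg$ has a basis whose members each involve at most $d$ variables, then $\wid(\fg)\le d$.
\end{proposition}
\begin{IEEEproof}
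The instances of the basis generate $I(X)$ as an ideal.
Therefore they span it modulo $[I(X),F(X)]$.
\end{IEEEproof}

We obtain linear maps on $H(X)$ from central extensions.

\begin{lemma}\label{lem:detect}
Let $B$ be a Lie algebra over $k$ with a central ideal $Z$ such that $B/Z$ satisfies all identities of $\fg$.
Suppose that $B$ satisfies the identities of $\fg$ in at most $d$ variables, but not all identities of $\fg$.
Then $\wid(\fg)>d$.
\end{lemma}
\begin{IEEEproof}
Choose $\rho:F(X)\to B$ with $\rho(I(X))\ne0$.
Since $\rho(I(X))\subseteq Z$, the map $\rho$ kills $[I(X),F(X)]$ and induces a nonzero linear map $H(X)\to Z$.
This map vanishes on every image of $H(X')$ with $\#X'\le d$.
\end{IEEEproof}

\section{Orbit extensions}\label{sec:orbit}

In this section, $K$ is an infinite field of characteristic $p>0$.

Let a cyclic group $\langle\sigma\rangle$ of order $p$ act on a $K$-vector space $U$.
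We write $U_\sigma=U/(\sigma-1)U$ for the coinvariants and $\bar u$ for the class of $u$.
The operator $\Tr=1+\sigma+\dots+\sigma^{p-1}$ induces a map $U_\sigma\to U$, whose kernel is the \emph{Tate cohomology} group $\hat H^{-1}(U)$.
This group vanishes if $U$ is a free module over the group algebra.
The tensor product of a free module with any module is free.

\begin{definition}
Let $\fg\ne0$ be a finite-dimensional Lie algebra over $K$.
An \emph{orbit datum} for $\fg$ consists of an automorphism $\sigma$ of order $p$, a $\sigma$-stable abelian subalgebra $\fh$, a $\sigma$-stable ideal $\fn$, and an element $x\in\fh$, such that
\begin{itemize}
\item $\ad x$ commutes with $\sigma$, and
\item as a $\langle\sigma\rangle$-module, $\fn$ is the direct sum of $Y=\fn\cap\fh$ and a free module.
\end{itemize}
\end{definition}

Fix an orbit datum and an integer $N\ge1$.
Let $V=\ad\fh$, on which $\sigma$ acts by conjugation, and let $P$ be the dual of $V$.
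Take copies $P_1,\dots,P_N$ of $P$ and form the commutative algebra
\[
O=(K\oplus P_1)\otimes\dots\otimes(K\oplus P_N),\qquad P_i^2=0.
\]
We grade $O$ by $\bbZ^N$, placing $P_i$ at the $i$-th unit vector.
The degrees that occur correspond to subsets $S\subseteq\{1,\dots,N\}$.
The component of \emph{top} degree is $P^{\otimes N}$.

Put $M=\fn\otimes O$, with the diagonal action of $\sigma$.
Let $z_i\in V\otimes P_i$ be the tensor corresponding to the identity map of $V$.
It is fixed by $\sigma$.
We write $x$ also for $\ad x\otimes1$, and let $A\subseteq V\otimes O$ be the $K$-span of $x,z_1,\dots,z_N$.
The elements of $A$ are derivations of $M$ that commute with each other and with $\sigma$.

\begin{lemma}\label{lem:ambient}
The Lie algebra $A\ltimes M$ satisfies all identities of $\fg$.
\end{lemma}
\begin{IEEEproof}
The map $(h,u)\mapsto(h,h+u)$ embeds $\fh\ltimes\fn$ in $\fh\times\fg$.
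The algebra $V\ltimes\fn$ is a quotient of $\fh\ltimes\fn$, and $A\ltimes M$ is a subalgebra of $(V\ltimes\fn)\otimes O$.
\end{IEEEproof}

We define a bracket on $M_\sigma$ by
\begin{equation}\label{eqn:bracket}
[\bar u,\bar v]=\overline{[\Tr u,v]}=\overline{[u,\Tr v]}.
\end{equation}
The two expressions agree because $[\sigma^iu,v]$ and $[u,\sigma^{-i}v]$ have the same class.
It follows that the bracket is well defined and antisymmetric.
The derivations in $A$ descend to $M_\sigma$, so we can form $A\ltimes M_\sigma$.

Let $\tau:A\ltimes M_\sigma\to A\ltimes M$ be the identity on $A$ and $\Tr$ on $M_\sigma$.
Then $\tau$ preserves brackets, and
\begin{equation}\label{eqn:action}
[b,\bar v]=\overline{[\tau(b),v]}\qquad(b\in A\ltimes M_\sigma,\ v\in M).
\end{equation}
The kernel of $\tau$ is the graded space $\hat H^{-1}(M)=\hat H^{-1}(Y\otimes O)$.
It commutes with $M_\sigma$ by (\ref{eqn:action}), and with $A$ because $\fh$ is abelian.

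\begin{definition}
The \emph{orbit extension} $B_N$ is the quotient of $A\ltimes M_\sigma$ by all homogeneous components of $\ker\tau$ except the top one.
We denote the top component by
\[
Z_N=\hat H^{-1}(Y\otimes P^{\otimes N}).
\]
\end{definition}

\begin{lemma}\label{lem:lie}
$B_N$ is a Lie algebra, $Z_N$ is central, and $B_N/Z_N$ satisfies all identities of $\fg$.
\end{lemma}
\begin{IEEEproof}
Since $\tau$ preserves brackets, (\ref{eqn:action}) gives
\[
[[b,b'],\bar v]=[b,[b',\bar v]]-[b',[b,\bar v]].
\]
With antisymmetry and $[A,A]=0$, this is the Jacobi identity.

Let $b=a+\sum_S u_S$, where $a\in A$ and $u_S\in M_\sigma$ has degree $S$.
By antisymmetry, $[b,b]=\sum_S[u_S,u_S]$.
The terms with $S\ne\emptyset$ vanish because $P_i^2=0$.
The remaining term lies in the component of $\ker\tau$ of degree $\emptyset$, so it is zero in $B_N$.

Finally, $\tau$ embeds $B_N/Z_N$ in $A\ltimes M$, and Lemma \ref{lem:ambient} applies.
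\end{IEEEproof}

\begin{theorem}\label{thm:local}
If $N>(p-1)\,d\dim V$, then $B_N$ satisfies every identity of $\fg$ in at most $d$ variables.
\end{theorem}
\begin{IEEEproof}
Let $g$ be such an identity.
We evaluate it at elements
\[
b_j=\lambda_jx+a_j+\sum_S u_{j,S}\qquad(j=1,\dots,d),
\]
where $a_j$ is a linear combination of $z_1,\dots,z_N$ and $u_{j,S}\in M_\sigma$ has degree $S$.
Replace the $j$-th variable of $g$ by a sum of new variables, one for each summand of $b_j$.
The result is a sum of multihomogeneous identities $g'$.
By Lemma \ref{lem:lie}, the value of each $g'$ lies in $Z_N$.
We show that it is zero.

Case (1): some $u_{j,S}$ with $S\ne\emptyset$ occurs in $g'$ at least twice.
Then the value is zero by the grading.

Case (2): some $u_{j,S}=\bar v$ occurs exactly once.
Write $g'$ as a polynomial in the adjoint operators of the other variables, applied to this variable.
By (\ref{eqn:action}), the value is the class of a value of $g'$ in $A\ltimes M$, namely the one at $v$ and at the images under $\tau$ of the other arguments.
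That value is zero by Lemma \ref{lem:ambient}.

Case (3): only the elements $\lambda_jx$, $a_j$ and $u_{j,\emptyset}$ occur.
Let $O'\subseteq O$ be the unital subalgebra generated by the coordinates of $a_1,\dots,a_d$ in a basis of $V$.
There are at most $d\dim V$ such coordinates.
Each lies in $P_1+\dots+P_N$, so its $p$-th power is zero.
Therefore $O'$ vanishes in total degrees above $(p-1)\,d\dim V$, and in particular in total degree $N$.
If $g'$ involves no $u_{j,\emptyset}$, then its value lies in $A\cap Z_N=0$.
Otherwise, write each Lie monomial of $g'$ as a combination of products of adjoint operators applied to one occurrence of some $u_{j,\emptyset}$.
By (\ref{eqn:action}), the value is the class of an element of $\fn\otimes O'$.
Its top component is thus zero.
\end{IEEEproof}

By Lemma \ref{lem:detect}, we obtain the criterion that we will use.

\begin{corollary}\label{cor:criterion}
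If, for arbitrarily large $N$, some identity of $\fg$ fails in $B_N$, then $\wid(\fg)=\infty$.
\end{corollary}

\section{Graded identities}\label{sec:graded}

To apply the criterion we need identities, and it is easier to find equations that hold only for weight vectors.
This section converts the latter into the former.

Let $\fg$ be a nondegenerate Chevalley algebra over an algebraically closed field of any characteristic.

\begin{lemma}\label{lem:dense}
A Lie polynomial $g(x,y_1,\dots,y_t)$ that vanishes for all $x\in\fh$ and $y_1,\dots,y_t\in\fg$ is an identity of $\fg$.
\end{lemma}
\begin{IEEEproof}
The root subgroups $u_\alpha(s)$ act on $\fg$ by automorphisms, with derivative $\ad e_\alpha$ at $s=0$.
Choose $h_0\in\fh$ at which no root vanishes.
The map $((s_\alpha)_\alpha,h)\mapsto\bigl(\prod_\alpha u_\alpha(s_\alpha)\bigr)h$ has surjective differential at $(0,h_0)$.
Hence the images of $\fh$ under automorphisms are Zariski dense in $\fg$.
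\end{IEEEproof}

Let $\Gamma\subseteq\fh^*$ be the additive group generated by the roots.
For $\alpha\in\Gamma$, let $\fg_\alpha$ be the weight space of $\fh$.
We have $\fg_0=\fh$.
Let $K'$ be a field, possibly of a different characteristic.

\begin{definition}
A \emph{weighting} is an additive map $\xi:\Lambda\to K'$ defined on a subgroup $\Lambda\subseteq\Gamma$.
For $w\in K'$, put
\[
\fg(\xi,w)=\bigoplus_{\alpha\in\Lambda,\ \xi(\alpha)=w}\fg_\alpha.
\]
A multihomogeneous Lie polynomial $\kappa(y_1,\dots,y_t)$ with integer coefficients is a \emph{graded identity with weights} $w_1,\dots,w_t\in K'$ if, for every weighting $\xi$, it vanishes whenever $y_j\in\fg(\xi,w_j)$ for all $j$.
\end{definition}

\begin{proposition}\label{prop:graded}
Let $\kappa$ be a graded identity with weights $w_1,\dots,w_t$.
There are an identity $g(x,y_1,\dots,y_t)$ of $\fg$ with integer coefficients and a nonzero $\lambda\in K'$ such that
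\[
g(x,y_1,\dots,y_t)=\lambda\,\kappa(y_1,\dots,y_t)
\]
for all elements of any Lie algebra over $K'$ that satisfy $[x,y_j]=w_jy_j$ for all $j$.
\end{proposition}
\begin{IEEEproof}
Let $d_j$ be the degree of $\kappa$ in $y_j$.
Write $\kappa$ as an integer combination of Lie monomials, and number the occurrences of $y_j$ in each monomial from $1$ to $d_j$.
Take commuting variables $T_{j,i}$ for $1\le i\le d_j$.
For $\zeta=\prod T_{j,i}^{e_{j,i}}$, define $\zeta*\kappa$ by replacing the $i$-th occurrence of $y_j$ with $(\ad x)^{e_{j,i}}y_j$.
Extend this linearly to all $\zeta\in\bbZ[T_{j,i}]$.
The product of symmetric groups $G=\prod_jS_{d_j}$ permutes the second indices of the $T_{j,i}$.

Decompose each $y_j\in\fg$ into weight components.
Then $\kappa=\sum_\mu\kappa_\mu$, where $\mu$ assigns to each $j$ a multiset $\{\alpha_{j,1},\dots,\alpha_{j,d_j}\}$ of weights of $\fg$, and $\kappa_\mu$ collects the terms using exactly these components.
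There are finitely many $\mu$.
If $\zeta$ is $G$-invariant and $x\in\fh$, then
\begin{equation}\label{eqn:zeta}
\zeta*\kappa=\sum_\mu\zeta\bigl((\alpha_{j,i}(x))_{j,i}\bigr)\,\kappa_\mu.
\end{equation}

Call $\mu$ \emph{admissible} if $\alpha_{j,i}\mapsto w_j$ defines an additive map on the group generated by the $\alpha_{j,i}$.
In that case $\kappa_\mu=0$, since it is a multihomogeneous component of a polynomial map that vanishes by hypothesis.
If $\mu$ is not admissible, then there are integers $n_{j,i}$ with
\[
\sum n_{j,i}\alpha_{j,i}=0,\qquad \sum n_{j,i}w_j\ne0.
\]
Put $L_\mu=\sum n_{j,i}T_{j,i}$.

Let $\zeta$ be the product of all $\pi L_\mu$ with $\pi\in G$ and $\mu$ not admissible.
Every term of (\ref{eqn:zeta}) vanishes, so $g=\zeta*\kappa$ is an identity by Lemma \ref{lem:dense}.
Let $\lambda$ be the value of $\zeta$ at the point $T_{j,i}=w_j$.
This point is fixed by $G$, so no factor of $\zeta$ vanishes there and $\lambda\ne0$.
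If $[x,y_j]=w_jy_j$ for all $j$, then $g=\lambda\kappa$ by the definition of $*$.
\end{IEEEproof}

When we apply the proposition to an algebra over an arbitrary infinite field, we first extend scalars to the algebraic closure.

\section{Proof of Main Theorem}\label{sec:proof}

By Proposition \ref{prop:bound}, it suffices to show that the width is infinite in each case.

\subsection{The cross product}

Let $p=2$ and $\fg=(K^3,\times)$, with standard basis $e_1,e_2,e_3$.
The linear map $\sigma$ that fixes $e_1$ and exchanges $e_2$ and $e_3$ is an automorphism.
Together with $\fh=Ke_1$, $\fn=\fg$ and $x=e_1$, it forms an orbit datum.
Here $\dim V=1$, $O=K[\varepsilon_1,\dots,\varepsilon_N]/(\varepsilon_1^2,\dots,\varepsilon_N^2)$, and $z_i=\varepsilon_ix$.

In $M_\sigma$ we have $[x,\bar e_2]=\bar e_3=\bar e_2$ and
\[
[\bar e_2,\bar e_2]=\overline{[e_2,e_2+e_3]}=\bar e_1.
\]
Thus $B_N$ is the algebra described in Section \ref{sec:main}, with $m_S=\bigl(\prod_{i\in S}\varepsilon_i\bigr)\bar e_2$ and $s=\varepsilon_1\cdots\varepsilon_N\bar e_1$.
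The identity $g_N$ fails in it, so Corollary \ref{cor:criterion} proves (a).
More precisely, Theorem \ref{thm:local} shows that $g_N$ does not follow from the identities in fewer than $N$ variables.

\subsection{Chevalley algebras in characteristic two}

Let $p=2$, and let $\fg$ be a nondegenerate Chevalley algebra of irreducible type and rank $\ell$.
Number the simple roots $\beta_1,\dots,\beta_\ell$ so that every initial segment is connected in the Dynkin diagram.
Then each $\beta_1+\dots+\beta_a$ is a root.
Put $\beta=\beta_1+\dots+\beta_\ell$ and
\begin{equation}\label{eqn:kappa}
\kappa_N=[[c,z_1,\dots,z_N],c],\qquad c=[y_1,\dots,y_\ell].
\end{equation}

The map $\sigma$ that fixes $\fh$ and exchanges $e_\alpha$ with $e_{-\alpha}$ is an automorphism, by the relations in Section \ref{sec:prelim}.
It forms an orbit datum with $\fh$, $\fn=\fg$ and any $x\in\fh$.

\begin{lemma}\label{lem:value2}
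In $B_N$, put $y_a=\bar e_{\beta_a}$.
Then $[x,y_a]=\beta_a(x)y_a$, $[x,z_i]=0$, and $\kappa_N\ne0$.
\end{lemma}
\begin{IEEEproof}
The first two claims are clear.
For $\alpha=\beta_1+\dots+\beta_{a-1}$ with $a\ge2$, the difference $\alpha-\beta_a$ is neither a root nor zero.
So (\ref{eqn:bracket}) gives
\[
[\bar e_\alpha,\bar e_{\beta_a}]=\overline{[e_\alpha,e_{\beta_a}+e_{-\beta_a}]}=\bar e_{\alpha+\beta_a}.
\]
Hence $c=\bar e_\beta$, and $\kappa_N$ is the class of
\[
[e_\beta,e_\beta+e_{-\beta}]\otimes\beta^{\otimes N}=h_\beta\otimes\beta^{\otimes N}.
\]
This tensor is nonzero by nondegeneracy.
Its class is nonzero because $\sigma$ acts trivially on $Y\otimes P^{\otimes N}$.
\end{IEEEproof}

The group $\Gamma\subseteq\fh^*$ is finite and $K$ is infinite.
We can therefore choose $x\in\fh$ so that evaluation at $x$ is injective on $\Gamma$.
Put $\gamma_a=\beta_a(x)$.

\begin{lemma}\label{lem:graded2}
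$\kappa_N$ is a graded identity with weight $\gamma_a$ on $y_a$ and weight $0$ on each $z_i$.
\end{lemma}
\begin{IEEEproof}
Let $\xi:\Lambda\to K$ be a weighting.
We may assume that every $\fg(\xi,\gamma_a)$ is nonzero.
Then $\xi(\Lambda)$ contains the group generated by the $\gamma_a$, which has the same order as $\Gamma$.
So $\Lambda=\Gamma$ and $\xi$ is injective.
Consequently each $z_i$ lies in $\fh$, and each $y_a$ lies in a single weight space.
Then so does $c$, and $[c,z_1,\dots,z_N]$ is a multiple of $c$.
\end{IEEEproof}

By Proposition \ref{prop:graded} and Lemmas \ref{lem:value2} and \ref{lem:graded2}, some identity of $\fg$ fails in $B_N$ for every $N$.
Corollary \ref{cor:criterion} proves (b).

\subsection{Semisimple Lie rings}

Let $\fg\ne0$ be semisimple of characteristic $0$.
Extending scalars does not change the identities with integer coefficients, so we may assume that the field is algebraically closed.
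Let $\fs$ be a simple ideal of the largest rank $\ell$.
Take an infinite field $K'$ of characteristic $2$ and elements $\gamma_1,\dots,\gamma_\ell\in K'$ that are linearly independent over $\bbF_2$.

\begin{lemma}\label{lem:graded0}
For even $N$, the polynomial (\ref{eqn:kappa}) is a graded identity of $\fg$ with weight $\gamma_a$ on $y_a$ and weight $0$ on each $z_i$.
\end{lemma}
\begin{IEEEproof}
It suffices to check this in each simple ideal.
There $\Gamma$ is the root lattice, which is free abelian of rank at most $\ell$.
Let $\xi:\Lambda\to K'$ be a weighting.
As before, we may assume that its image contains all $\gamma_a$.
Since $\xi$ kills $2\Lambda$ and $\#(\Lambda/2\Lambda)\le2^\ell$, we get $\ker\xi=2\Lambda$.
No root lies in $2\Gamma$, because every root belongs to a basis of $\Gamma$.
Hence each $z_i$ lies in $\fh$.

Write $c=\sum c_\alpha e_\alpha$, where $\alpha$ runs over the roots in $\Lambda$ with $\xi(\alpha)=\gamma_1+\dots+\gamma_\ell$.
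The sum of two such roots lies in $2\Lambda$, so it is not a root.
Therefore
\[
\kappa_N=\sum_\alpha c_\alpha c_{-\alpha}\,\alpha(z_1)\cdots\alpha(z_N)\,h_\alpha.
\]
As $N$ is even and $h_{-\alpha}=-h_\alpha$, the terms for $\alpha$ and $-\alpha$ cancel.
\end{IEEEproof}

Let $Q$ be the root lattice of $\fs$, and let $\fs_\bbZ$ be the Lie ring spanned by its elements $e_\alpha$ and $h_\alpha$.
An element $\chi\in\Hom(Q,\bbZ)$ acts on $\fs_\bbZ$ by the derivation $e_\alpha\mapsto\chi(\alpha)e_\alpha$, $h_\alpha\mapsto0$.
Put $\fm=\Hom(Q,\bbZ)\ltimes\fs_\bbZ$.
These derivations become inner over $\bbQ$, so $\fm\otimes\bbQ$ is the product of $\fs_\bbZ\otimes\bbQ$ and an abelian algebra.
Hence every integer identity of $\fg$ gives the zero polynomial map on $\fm$, and so it holds in $\fm\otimes K'$.

The algebra $\fm\otimes K'$ satisfies the relations of Section \ref{sec:prelim}, with all roots and all $h_\alpha$ nonzero.
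It contains an element $x\in\Hom(Q,K')$ with $\beta_a(x)=\gamma_a$ for all $a$.
So the orbit datum and the computation of Lemma \ref{lem:value2} apply to it.
Let $B_N$ be its orbit extension, regarded as a Lie ring.

Fix $d$, and take an even $N>d\dim V$.
By Lemma \ref{lem:lie} and Theorem \ref{thm:local}, $B_N/Z_N$ satisfies all integer identities of $\fg$, and $B_N$ satisfies those in at most $d$ variables.
By Proposition \ref{prop:graded} and Lemmas \ref{lem:value2} and \ref{lem:graded0}, some integer identity of $\fg$ fails in $B_N$.
Lemma \ref{lem:detect} with $k=\bbZ$ proves (d).

\subsection{Matrices of size $p$}

Let $p$ be odd and let $\fg$ be one of the algebras in (c).
We index rows and columns by $\bbF_p$ and identify diagonal matrices with functions on $\bbF_p$.
Define $\sigma(E_{i,j})=E_{i+1,j+1}$ on matrix units.
Let $\fh$ be the diagonal part of $\fg$, let $\fn$ be the image of $\fsl_p$ in $\fg$, and let $x$ be the function $i\mapsto-i$, which has trace zero.
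The matrix $\sigma x-x$ is scalar, and $\sigma$ permutes the off-diagonal matrix units freely.
So we have an orbit datum.
Note that $r=\dim V$ is $p-1$ or $p-2$.

We call a linear combination of the matrices $E_{i,i+1}$ \emph{cyclic}.
Put $\lambda_j=\binom{p}{j}/p$ and
\begin{equation}\label{eqn:kappa0}
\eta(c,z_1,z_2)=\sum_{j=1}^{p-1}\lambda_j\bigl[(\ad c)^jz_1,\,(\ad c)^{p-j}z_2\bigr].
\end{equation}

\begin{lemma}\label{lem:etazero}
$\eta$ vanishes if $c$ is cyclic and $z_1,z_2$ are diagonal.
\end{lemma}
\begin{IEEEproof}
We may take the entries to be indeterminates over $\bbZ$.
Expand $(\ad c)^p[z_1,z_2]=0$ by the Leibniz rule.
The two extreme terms vanish because $(\ad c)^pz_i$ is diagonal.
What remains is $p\eta=0$, and hence $\eta=0$.
\end{IEEEproof}

\begin{lemma}\label{lem:etavalue}
For $c=\bar E_{0,1}$, the value of $\eta$ in $A\ltimes M_\sigma$ is a nonzero element of $(Y\otimes P_1\otimes P_2)_\sigma$.
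\end{lemma}
\begin{IEEEproof}
Put $u=\tau(c)=\sum_iE_{i,i+1}$ and $(\Delta z)(i)=z(i+1)-z(i)$.
For a diagonal matrix $z$, we have $(\ad u)^jz=(\Delta^jz)u^j$.
For $1\le j\le p-1$, the element $(\ad c)^jz_1$ lies in the off-diagonal part of $M_\sigma$, where $\Tr$ is injective.
So it is the class of $(\Delta^jz_1)(0)E_{0,j}$.
By (\ref{eqn:bracket}), $\eta$ is the class of
\[
v=\sum_{j=1}^{p-1}\lambda_j\,(\Delta^jz_1)(0)\,(\Delta^{p-j}z_2)(j)\,(E_{0,0}-E_{j,j}).
\]
It suffices to find a $\sigma$-invariant $\varphi\in V\otimes V\otimes Y^*$ with $\langle\varphi,v\rangle\ne0$.

Let $C$ be the space of functions on $\bbF_p$ modulo constants.
Let $C_0\subset C$ consist of the functions with sum zero, that is, the polynomials of degree at most $p-2$.
We have $V=C$ for $\fgl_p$ and $\fpgl_p$, and $V=C_0$ for $\fsl_p$ and $\fpsl_p$.
The trace pairing identifies $Y^*$ with $C$ or $C_0$.
We represent $\varphi$ by a polynomial $\varphi(a,b,t)$.
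Putting $\varphi_j=\Delta_a^j\Delta_b^{p-j}\varphi$, we get
\begin{equation}\label{eqn:pairing}
\langle\varphi,v\rangle=\sum_{j=1}^{p-1}\lambda_j\bigl(\varphi_j(0,j,0)-\varphi_j(0,j,j)\bigr).
\end{equation}

Consider the integer polynomial
\[
f(a,b)=\frac{(a-b)^p-a^p+b^p}{p}=\sum_{j=1}^{p-1}\lambda_ja^j(-b)^{p-j}.
\]
The difference $f(a+1,b+1)-f(a,b)$ is the sum of an integer polynomial in $a$ and one in $b$.
So $f$ is invariant in $C\otimes C$.
The identity function is invariant in $C$.
Therefore $f(a,b)t$, $f(b,t)a$ and $f(t,a)b$ are invariant in $C^{\otimes3}$.
We evaluate the right side of (\ref{eqn:pairing}) on each, using $(p-1)!=-1$ and $j\lambda_j=(-1)^{j-1}$ in $K$.
\begin{itemize}
\item For $f(a,b)t$, we have $\varphi_j=(-1)^jt$.
Each $j$ contributes $1$, so the sum is $-1$.
\item For $f(b,t)a$, only $j=1$ contributes, and $\varphi_1=t$.
The sum is $-1$.
\item For $f(t,a)b$, only $j=p-1$ contributes, and $\varphi_{p-1}=-t$.
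The sum is $-1$.
\end{itemize}

For $\fgl_p$ and $\fpgl_p$, we take $\varphi=f(a,b)t\in C\otimes C\otimes C_0$.
For $\fsl_p$ and $\fpsl_p$, we take the sum of the three polynomials.
The monomials $a^{p-1}bt$, $ab^{p-1}t$ and $abt^{p-1}$ cancel in this sum, so it lies in $C_0^{\otimes3}$.
Its pairing with $v$ is $-3$, which is nonzero for $p\ge5$.
\end{IEEEproof}

The next step adds arbitrarily many variables to $\eta$.
The space $V$ is defined over $\bbF_p$.
Let $\delta$ be a nonzero alternating $r$-linear form on $V$ that is defined over $\bbF_p$.

\begin{lemma}\label{lem:lengthen}
For arbitrarily large $m$, there is a Lie polynomial $\eta_N(c,z_1,\dots,z_N)$ with $N=2+rm$ and integer coefficients, homogeneous of degree $p$ in $c$ and linear in each $z_i$, such that
\begin{enumerate}
\item[(i)] $\eta_N$ vanishes in $\fg$ if $c$ is cyclic and all $z_i$ lie in $\fh$, and
\item[(ii)] $\eta_N(\bar E_{0,1},z_1,\dots,z_N)\ne0$ in $B_N$.
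\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\alpha_i$ be the root of $E_{i,i+1}$.
Each bijection $\pi:\{1,\dots,p\}\to\bbF_p$ gives an embedding
\[
\iota_\pi:V\to K^p,\qquad z\mapsto(\alpha_{\pi(1)}(z),\dots,\alpha_{\pi(p)}(z)).
\]
Let $U_1,\dots,U_s$ be the distinct images.
They have dimension $r$ and are defined over $\bbF_p$.
For each pair $i,j$, choose an alternating $r$-linear form $\omega_{i,j}$ on $K^p$, defined over $\bbF_p$, that is nonzero on $U_i$ and is zero on $U_j$ if $j\ne i$.
For $j\ne i$, such a form is obtained as a wedge product that includes a linear form vanishing on $U_j$ but not on $U_i$.

Let $e$ be any positive multiple of $p-1$.
Put $m=se$ and
\[
q=\sum_{i=1}^s\ \bigotimes_{j=1}^s\omega_{i,j}^{\otimes e}.
\]
Only the $i$-th summand is nonzero on $U_i$.
If $\iota_\pi$ has image $U_i$, then each $\omega_{i,j}$ pulls back to an $\bbF_p^\times$-multiple of $\delta$.
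Hence
\begin{equation}\label{eqn:pullback}
\iota_\pi^*q=\delta^{\otimes m}\quad\text{for every }\pi.
\end{equation}

Number the occurrences of $c$ in each term of (\ref{eqn:kappa0}) from $1$ to $p$.
A map $J:\{3,\dots,N\}\to\{1,\dots,p\}$ selects one coordinate in each argument of $q$.
Let $q_J$ be an integer lift of the corresponding coefficient of $q$.
Let $\eta^J$ be obtained from $\eta$ by applying $\ad z_\nu$ to the $J(\nu)$-th occurrence of $c$, for $\nu=3,\dots,N$.
We define $\eta_N=\sum_Jq_J\eta^J$.

Suppose that the $z_i$ are diagonal and that the $j$-th occurrence of $c$ is given the value $E_{\pi(j),\pi(j)+1}$, for some map $\pi$.
A nonzero product of $p$ such matrix units goes once around the cycle $\bbF_p$.
So $\eta$ and $\eta_N$ both vanish unless $\pi$ is a bijection.
If it is one, then (\ref{eqn:pullback}) gives
\begin{equation}\label{eqn:scalar}
\eta_N=\delta^{\otimes m}(z_3,\dots,z_N)\,\eta.
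\end{equation}
By linearity, (\ref{eqn:scalar}) holds when the $p$ occurrences of $c$ are given arbitrary cyclic values, equal or not.
Now (i) follows from Lemma \ref{lem:etazero}.

By (\ref{eqn:action}), the value in $A\ltimes M_\sigma$ is computed by giving one occurrence of $c$ the value $E_{0,1}$ and the others the value $\sum_iE_{i,i+1}$.
So, by (\ref{eqn:scalar}), it is the value of $\eta$ multiplied by $\delta^{\otimes m}\in P_3\otimes\dots\otimes P_N$.

Let $\delta^*\in V^{\otimes r}$ be the antisymmetrization of a basis on which $\delta$ is $1$.
Both $\delta$ and $\delta^*$ are invariant because $\sigma$ is unipotent, and $\langle\delta^*,\delta\rangle=r!\ne0$ because $r<p$.
With $\varphi$ as in Lemma \ref{lem:etavalue}, the invariant functional $\varphi\otimes(\delta^*)^{\otimes m}$ is therefore nonzero on the value of $\eta_N$.
This value has top degree, so it remains nonzero in $B_N$.
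\end{IEEEproof}

\begin{lemma}\label{lem:gradedp}
$\eta_N$ is a graded identity with weight $1$ on $c$ and weight $0$ on each $z_i$.
\end{lemma}
\begin{IEEEproof}
Suppose that $\eta_N$ has a nonzero value for a weighting $\xi:\Lambda\to K$.
Expanding the brackets, we find a nonzero product of diagonal matrices and off-diagonal matrix units in which $p$ factors have weight $1$ and the others have weight $0$.
The matrix units form a walk $i_0\to i_1\to\cdots$ on the set of indices.

Write $\alpha_{i,j}$ for the weight of $E_{i,j}$.
Then $\alpha_{i_0,i_t}\in\Lambda$, and $\xi(\alpha_{i_0,i_t})$ counts the steps of weight $1$ among the first $t$ steps.
It therefore takes all $p$ values in $\bbF_p$.
So the walk visits all $p$ indices, and $i\mapsto\xi(\alpha_{i_0,i})$ is a bijection onto $\bbF_p$.
After conjugating by a permutation matrix, we have $\xi(\alpha_{i,j})=j-i$ for all $i,j$.
Then $c$ is cyclic and every $z_i$ lies in $\fh$, which contradicts Lemma \ref{lem:lengthen}(i).
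\end{IEEEproof}

In $B_N$, we have $[x,\bar E_{0,1}]=\bar E_{0,1}$ and $[x,z_i]=0$.
By Proposition \ref{prop:graded} and Lemmas \ref{lem:lengthen}(ii) and \ref{lem:gradedp}, some identity of $\fg$ fails in $B_N$ for arbitrarily large $N$.
Corollary \ref{cor:criterion} proves (c), and the proof of Theorem \ref{thm:main} is complete.

\section{Concluding remarks and future work}

Together with \cite{razmyslov,vasilovskii,bo}, our theorem settles the finite basis problem for the cross product over every field: a finite basis exists unless the field is infinite of characteristic $2$.
The obstruction is a family of homology classes detected by an automorphism of order $p$, and the same construction gives all our other examples.

In odd characteristic, we have treated only matrices of size $p$.
Our argument does not decide $\fgl_n$ for other $n\ge3$.
It also leaves out $\fsl_3$ and $\fpsl_3$ in characteristic $3$, where the pairing $-3$ in Lemma \ref{lem:etavalue} vanishes, so we have no simple example in that characteristic.

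Another remaining task is to find an explicit infinite basis for $(K^3,\times)$ in characteristic $2$, as has been done for $\fgl_2$ \cite{drensky20,lopatin}.

\end{document}
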